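\documentclass[11pt, reqno]{article}
\title{Stochastic domination by infinite clusters throughout the supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\iid}{i.i.d.}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\unif}{\mathsf{unif}}

\begin{document}
\maketitle

\begin{abstract}
Ray and Spinka proved that on a nonamenable graph, the infinite clusters of Bernoulli percolation invariantly dominate an \iid\ process when $p$ is close to 1. We locate the threshold for this property on every bounded-degree nonamenable graph. On quasi-transitive graphs it equals $p_c$, which answers one of their questions.

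We also compute the largest density of a dominated \iid\ process. A downward FKG process on any countable set dominates a product measure if and only if its void probabilities are at most those of the product measure. This extends a theorem of Liggett and Steif and settles their question on the plus and minus Ising states. We then show that this density need not be attained by an invariant coupling, even for Bernoulli percolation on a regular tree.

On the finitary coding side, we remove the hypothesis $p_u<1$ from the theorem of Ray and Spinka on infinite clusters.
\end{abstract}

\section{Introduction}

On $\mathbb Z^d$, a large box can be cut off from the infinite percolation cluster at a cost proportional to its surface. The infinite cluster therefore cannot contain an \iid\ set of positive density. On a nonamenable graph, surface and volume are comparable and this obstruction disappears. Ray and Spinka~\cite{RS} developed this contrast into several characterizations of amenability. Their positive results are perturbative, and they asked what happens in the rest of the supercritical phase.

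Let $G$ be a graph on a countable vertex set $V$, and let $\nu_\rho$ be the \iid\ measure of density $\rho$ on $\{0,1\}^V$. A process is \textbf{invariant} if every automorphism of $G$ preserves its law. We say that $X$ \textbf{dominates} $Y$ if there is a coupling with $X\ge Y$, and that it \textbf{invariantly dominates} $Y$ if the coupling can be chosen invariant. Following~\cite{RS}, set
\[ p(X):=\sup\{\rho: X\text{ dominates }\nu_\rho\},\qquad p_\inv(X):=\sup\{\rho: X\text{ invariantly dominates }\nu_\rho\}. \]
Write $\partial S$ and $\partial_eS$ for the external vertex boundary and the edge boundary of $S$. Let $h$ and $h_e$ be the infima of $|\partial S|/|S|$ and $|\partial_eS|/|S|$ over finite non-empty $S$. A bounded-degree graph is \textbf{nonamenable} if $h>0$.

Let $\omega$ be Bernoulli site or bond percolation with parameter $p$, and let $\omega^\infty$ be the set of vertices in infinite clusters. The first theorem of~\cite{RS} states that $p(\omega^\infty)=0$ for all $p<1$ if $G$ is amenable, and that $p_\inv(\omega^\infty)\to1$ as $p\to1$ otherwise. Following Schonmann~\cite{Sch}, percolation is \textbf{uniform} at $p$ if
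\[ \lim_{r\to\infty}\ \inf_{v\in V}\ \P\big(\omega^\infty\cap B_r(v)\neq\emptyset\big)=1, \]
where $B_r(v)$ is the ball of radius $r$ around $v$. Let $p_\unif$ be the infimum of such $p$. On a connected quasi-transitive graph, $p_\unif=p_c$, since there are finitely many orbits and an infinite cluster exists almost surely above $p_c$.

\begin{thm}\label{thm:main}
Let $G$ be a bounded-degree nonamenable graph, and let $\omega$ be Bernoulli site or bond percolation with parameter $p$.
\begin{itemize}
\item If $p<p_\unif$, then $p(\omega^\infty)=0$.
\item If $p>p_\unif$, then $p_\inv(\omega^\infty)>0$.
\end{itemize}
In particular, if $G$ is connected and quasi-transitive, then $p_\inv(\omega^\infty)>0$ for every $p>p_c$.
\end{thm}

This answers both parts of \cite[Question~5.1]{RS}. The non-invariant part was proved for regular trees in \cite[Theorem~5.2]{RS}, and the invariant part was left open even there.

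Our second result identifies $p(\omega^\infty)$. A process is \textbf{associated} if increasing functions of finitely many coordinates are non-negatively correlated. It is \textbf{downward FKG} if it is associated conditionally on $\{X_B\equiv0\}$, for every finite $B$ for which this event has positive probability.

\begin{thm}\label{thm:formula}
Let $X$ be a downward FKG process on a countable set $V$, and let $(\rho_v)\in[0,1]^V$. Then $X$ dominates the product measure with marginals $(\rho_v)$ if and only if
\begin{equation}\label{eq:void}
\P(X_S\equiv0)\le\prod_{v\in S}(1-\rho_v)\qquad\text{for all finite }S\subset V.
\end{equation}
In particular, for site or bond percolation on any locally finite graph,
\[ p(\omega^\infty)=1-\sup_{0<|S|<\infty}\P(\omega^\infty\cap S=\emptyset)^{1/|S|}. \]
\end{thm}

Liggett and Steif~\cite{LS} proved the criterion, for constant $\rho_v$, for translation-invariant processes on $\mathbb Z^d$ and for finite exchangeable FKG families. No symmetry is needed here.

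One would like the same formula for $p_\inv(\omega^\infty)$, and \cite[Question~5.8]{RS} asks whether the two quantities agree. They do not.

\begin{thm}\label{thm:gap}
Consider bond percolation on the $d$-regular tree $\T_d$, $d\ge3$, with $p_c<p<1$. Let $\theta:=\P(v\in\omega^\infty)$. Then
\[ p(\omega^\infty)=1-(1-\theta)^{1-2/d}\ge\Big(1-\frac2d\Big)\theta \qquad\text{and}\qquad 0<p_\inv(\omega^\infty)\le\frac{\theta\log(6d)}{\log(1/\theta)}. \]
In particular, $p_\inv(\omega^\infty)/p(\omega^\infty)\to0$ as $p\downarrow p_c$.
\end{thm}

Mester~\cite{Mes} first showed that domination between invariant processes need not be invariant. His $\{0,1\}$-valued example lives on the product of a tree and a long cycle, and neither of its two processes is \iid

Theorem~\ref{thm:formula} also applies to the plus and minus states $\mu^\pm_\beta$ of the zero-field Ising model, where a plus spin is read as 1. The next result answers \cite[Question~5.4]{RS}, and with it the part of \cite[Question~7]{LS} that was left open in~\cite{RS}. The cases of $\mathbb Z^d$ and regular trees are in~\cite{LS}.

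\begin{thm}\label{thm:ising}
Let $G$ be an infinite connected quasi-transitive graph.
\begin{itemize}
\item If $G$ is amenable, then $p(\mu^+_\beta)=p(\mu^-_\beta)$ for all $\beta\ge0$.
\item If $G$ is nonamenable, then $p(\mu^+_\beta)>p(\mu^-_\beta)$ for all $\beta>\beta_c$.
\end{itemize}
\end{thm}

Finally, a process is a \textbf{finitary factor of an \iid\ process} if it is an automorphism-equivariant function of one, and the output at each vertex is almost surely determined by the input in a ball of finite random radius. The following was proved in \cite[Theorem~1.5]{RS} assuming that $G$ has infinitely many ends or that $p_u<1$, where $p_u$ is the uniqueness threshold.

\begin{thm}\label{thm:ffiid}
Let $G$ be a connected nonamenable quasi-transitive graph, and let $\omega$ be Bernoulli site percolation. For all $p$ close to 1, $(\omega,\omega^\infty)$ is a finitary factor of an \iid\ process.
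\end{thm}

We also observe that on a regular tree, $\mu^+_\beta$ is a finitary factor of an \iid\ process at every temperature (Proposition~\ref{prop:tree}). This answers \cite[Question~5.7]{RS}.

\subsection{Outline of proofs and perspectives}

The usual way to dominate a product measure is to reveal the vertices one at a time. On a general graph there is no reason for any ordering to treat all vertices fairly. To prove Theorem~\ref{thm:formula}, we reveal each vertex in several installments, and interleave the installments so that every vertex receives its share. The idea is borrowed from rate splitting in multiple-access communication~\cite{GRUW}.

This schedule is not invariant, and by Theorem~\ref{thm:gap} it cannot be made so. For Theorem~\ref{thm:main} we instead use the independent dilution of~\cite{RS}, which goes back to~\cite{LSS}. Conditioning on the diluted process rewards finite clusters exponentially in their volume. In~\cite{RS} this reward is overcome by a Peierls bound. We use a weak dilution and a bootstrap in its strength, which needs only an exponential tail for finite clusters, with an arbitrarily small rate. For bond percolation on nonamenable quasi-transitive graphs, this tail is due to Hermon and Hutchcroft~\cite{HH}. To cover site percolation and all bounded-degree nonamenable graphs, we adapt the recent argument of Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST}.

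For Theorem~\ref{thm:ffiid}, we cover the finite clusters by a set that grows locally from the closed vertices. Its complement has the Markov-type property required by the general coding theorem of~\cite{RS}, regardless of the number of infinite clusters.

\bigskip\noindent\textbf{Organization.}
Section~\ref{sec:dom} proves Theorems~\ref{thm:formula} and~\ref{thm:ising}. Section~\ref{sec:inv} proves Theorems~\ref{thm:main} and~\ref{thm:gap}. Section~\ref{sec:ffiid} treats finitary codings, and Section~\ref{sec:open} lists what remains open.

\bigskip\noindent\textbf{Notation.}
We identify elements of $\{0,1\}^V$ with subsets of $V$, and write $XY$ for the pointwise product. The maximum degree is $\Delta$, and $S^+:=S\cup\partial S$. In site percolation, $C_v$ is the open cluster of $v$, which is empty if $v$ is closed. We use that a vertex lies in at most $(e\Delta)^n$ connected sets of size $n$. As in~\cite{RS},
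\[ p_*(X):=\inf_{v\in V}\operatorname{ess\,inf}\P\big(X_v=1\mid (X_u)_{u\ne v}\big). \]

\section{Stochastic domination}\label{sec:dom}

For finitely supported $y\in[0,1)^V$, let $\P_y$ be the probability measure with density proportional to $\prod_v(1-y_vX_v)$.

\begin{lemma}\label{lem:tilt}
If $X$ is downward FKG, then $X$ is associated under $\P_y$.
\end{lemma}
\begin{proof}
Let $B$ contain each $v$ with probability $y_v$, independently of everything else. Then $\P_y$ gives the law of $X$ conditioned on $\{X_B\equiv0\}$. For fixed finite sets $S,T$, association given $\{X_{S\cap T}\equiv0\}$ yields
\begin{equation}\label{eq:lattice}
\P(X_{S\cup T}\equiv0)\,\P(X_{S\cap T}\equiv0)\ge\P(X_S\equiv0)\,\P(X_T\equiv0).
\end{equation}
Hence the conditional law of $B$ satisfies the FKG lattice condition. For increasing $f$, the function $\bar f(S):=\E[f(X)\mid X_S\equiv0]$ is decreasing in $S$, again by the downward FKG property. So for increasing $f_1,f_2$, with all expectations conditional on $\{X_B\equiv0\}$,
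\[ \E[f_1(X)f_2(X)]\ge\E[\bar f_1(B)\bar f_2(B)]\ge\E[f_1(X)]\,\E[f_2(X)].\qedhere \]
\end{proof}

\begin{lemma}\label{lem:bhk}
For site or bond percolation on a locally finite graph, $\omega^\infty$ is downward FKG.
\end{lemma}
\begin{proof}
We use a theorem of van den Berg, H\"aggstr\"om and Kahn \cite[Sections~1 and~3]{BHK}. Consider independent bond percolation on a finite graph, directed or not, with a vertex $s$ and a vertex set $T$. Conditionally on there being no open path from $s$ to $T$, the set of vertices reached from $s$ is associated.

Site percolation is a case of the directed model: replace each vertex $v$ by a random edge $v^{\rm in}\to v^{\rm out}$, and join $u^{\rm out}$ to $v^{\rm in}$ by a sure edge whenever $u\sim v$. Contracting the complement of a finite set $\Lambda$ to $s$, we see that the set of vertices connected to $V\setminus\Lambda$ is downward FKG. Now let $\Lambda\uparrow V$.
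\end{proof}

\subsection{Void probabilities -- Proof of Theorem~\ref{thm:formula}}

Let $V$ be finite, let $q>0$, and let $g\colon[0,q]^V\to\mathbb R$ be continuous and non-decreasing in each coordinate. A \textbf{staircase} is a finite sequence of points, each obtained from the previous one by raising a single coordinate. The \textbf{gain} of $v$ is the sum of the increments of $g$ over the steps that raise coordinate $v$. Write $y^S$ for the point $y$ with its coordinates in $S$ raised to $q$, and $c(S):=\sum_{v\in S}c_v$.

\begin{lemma}\label{lem:stair}
Let $y\in[0,q]^V$, $W\subset V$ and $c\in[0,\infty)^W$. Suppose that $g(y^S)-g(y)\ge c(S)$ for all $S\subset W$. Then there is a staircase from $y$ to $y^W$ in which every $v\in W$ gains at least $c_v$.
\end{lemma}
\begin{proof}
We induct on $|W|$, the case $|W|\le1$ being immediate. Fix $v\in W$. Raise coordinate $v$ continuously, and stop at the first point $z$ at which one of the following holds:
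\begin{enumerate}
\item[(a)] $g(z)-g(y)=c_v$;
\item[(b)] $g(z^S)-g(z)=c(S)$ for some non-empty $S\subset W\setminus\{v\}$.
\end{enumerate}
Such a point exists, by the hypothesis for $\{v\}$. Define $c'$ from $c$ by replacing $c_v$ with $c_v-(g(z)-g(y))\ge0$. Then $(z,c')$ satisfies the hypothesis. For sets $S\ni v$ this is because $z^S=y^S$, and for the other sets it follows from continuity and the stopping rule.

In case (a), apply the induction hypothesis to $W\setminus\{v\}$, and then raise coordinate $v$ to $q$. In case (b), apply it first to $S$, to move from $z$ to $z^S$. Then apply it to $W\setminus S$, starting from $z^S$. This is allowed because, for $T\subset W\setminus S$,
\[ g(z^{S\cup T})-g(z^S)\ge c'(S\cup T)-c'(S)=c'(T).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Condition~\eqref{eq:void} is necessary since $\{X_S\equiv0\}$ is decreasing. For sufficiency we may assume that $V$ is finite. Fix $q\in(0,1)$ and set
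\[ g(y):=-\log\E\prod_v(1-y_vX_v),\qquad c_v:=-\log(1-q\rho_v). \]
Averaging~\eqref{eq:void} over a $q$-percolation subset of $S$ gives $g(0^S)\ge c(S)$. Lemma~\ref{lem:stair} thus provides a staircase $0=y(0),\dots,y(n)$ in which each $v$ gains at least $c_v$. Let $v_k$ be the coordinate raised at step $k$, and let $\delta_k:=g(y(k))-g(y(k-1))$.

Take independent uniform variables $(U_v)$ on $[0,1]$, independent of $X$, and let
\[ I_k:=\1\{X_{v_k}=1,\ U_{v_k}\le y(k)_{v_k}\}. \]
Condition on $I_1,\dots,I_{k-1}$. Put $v:=v_k$, $y:=y(k-1)$ and $A:=\{v_j:j<k,\ I_j=1\}$. If $v\in A$, then $I_k=1$. Otherwise, note that the conditional law of $X$ is $\P_y(\,\cdot\mid X_A\equiv1)$. By Lemma~\ref{lem:tilt}, the conditional probability that $I_k=1$ is
\[ \frac{y(k)_v-y_v}{1-y_v}\,\P_y(X_v=1\mid X_A\equiv1)\ \ge\ \frac{y(k)_v-y_v}{1-y_v}\,\P_y(X_v=1)=1-e^{-\delta_k}. \]
Therefore $(I_k)$ dominates independent Bernoulli variables with means $1-e^{-\delta_k}$. Since $X_v\ge\max\{I_k:v_k=v\}$, the process $X$ dominates the product measure with marginals $1-e^{-c_v}=q\rho_v$. Let $q\uparrow1$. The formula for $p(\omega^\infty)$ follows from Lemma~\ref{lem:bhk}.
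\end{proof}

\subsection{Plus and minus Ising states -- Proof of Theorem~\ref{thm:ising}}

Both states are downward FKG, by the FKG inequality. Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:ising}
1-p(\mu_\beta^\pm)=\sup_{0<|S|<\infty}\mu_\beta^\pm(\sigma_S\equiv-)^{1/|S|}.
\end{equation}

Suppose that $G$ is amenable. Fix $S$, and choose $R$ so that every ball of radius $R$ contains an automorphic image of $S$. Given a finite set $F$, take a maximal disjoint family of such balls with centers in $F$. Choose one image of $S$ in each ball, and let $S'$ be their union. Then $|S'|\ge c|F|$. Also, $S'$ lies in the $R$-neighborhood $F'$ of $F$, and $|\partial_eF'|\le C|\partial F|$. Here $c,C>0$ do not depend on $F$. Changing the boundary condition on $F'$ and then using FKG,
\[ \mu^+_\beta(\sigma_{S'}\equiv-)\ge e^{-4\beta|\partial_eF'|}\mu^-_\beta(\sigma_{S'}\equiv-)\ge e^{-4\beta|\partial_eF'|}\mu^-_\beta(\sigma_S\equiv-)^{|S'|/|S|}. \]
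Letting $|\partial F|/|F|\to0$, we get $p(\mu^+_\beta)\le p(\mu^-_\beta)$ from~\eqref{eq:ising}. The reverse inequality holds since $\mu^+_\beta$ dominates $\mu^-_\beta$.

Suppose that $G$ is nonamenable. We follow the surface tension argument of Lebowitz and Pfister~\cite{LP}. Let $m(\beta):=\inf_v\mu^+_\beta(\sigma_v)$, which is positive for $\beta>\beta_c$. Fix finite sets $S\subset\Lambda$. Let $\mu^+_{\Lambda,\beta}$ be the measure in $\Lambda$ with plus boundary conditions, let $\langle\cdot\rangle^\pm$ be its expectation given $\sigma_S\equiv\pm$, and set
\[ \tau(\beta):=\log\frac{\mu^+_{\Lambda,\beta}(\sigma_S\equiv+)}{\mu^+_{\Lambda,\beta}(\sigma_S\equiv-)}. \]
Lebowitz's inequality~\cite{Leb} states that
\[ \langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^-\ge\big|\langle\sigma_x\rangle^+\langle\sigma_y\rangle^--\langle\sigma_y\rangle^+\langle\sigma_x\rangle^-\big|. \]
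To see it, take independent samples $\sigma,\sigma'$ from $\langle\cdot\rangle^+$ and $\langle\cdot\rangle^-$, and put $t:=\sigma\sigma'$. Given $t$, the configuration $\sigma$ is a ferromagnet with plus boundary conditions. Griffiths' inequality gives $\E[\sigma_x\sigma_y(1-t_xt_y)(1\pm t_y)]\ge0$, which is the claim.

Summing over edges, the left-hand side becomes $\tau'(\beta)$, so $\tau'\ge0$. When $m(\beta)>0$, set $\phi_x:=\langle\sigma_x\rangle^-/\langle\sigma_x\rangle^+$. This equals $-1$ on $S$ and $1$ outside $\Lambda$. As $\langle\sigma_x\rangle^+\ge m(\beta)$,
\[ \tau'(\beta)\ge m(\beta)^2\sum_{\{x,y\}\in E(G)}|\phi_x-\phi_y|\ge m(\beta)^2\int_{-1}^1|\partial_e\{\phi<s\}|\,ds\ge2h_e|S|\,m(\beta)^2. \]
Integrate from $\tau(0)=0$, let $\Lambda\uparrow V$, and use that $\mu^+_\beta(\sigma_S\equiv+)=\mu^-_\beta(\sigma_S\equiv-)$. By~\eqref{eq:ising},
\[ 1-p(\mu^+_\beta)\le\big(1-p(\mu^-_\beta)\big)\exp\Big(-2h_e\int_0^\beta m(b)^2\,db\Big). \]
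Since $p(\mu^-_\beta)<1$, the theorem follows.\qed

\section{Invariant domination}\label{sec:inv}

The following is proved in~\cite{RS} under a decoupling assumption, and the first part of \cite[Question~5.9]{RS} asks whether that assumption is needed. The proof uses a uniformly random order, a familiar device from entropy theory~\cite{Kie}.

\begin{lemma}\label{lem:order}
Every invariant $\{0,1\}$-valued process $Z$ satisfies $p_\inv(Z)\ge p_*(Z)$. The dominated process can be taken to be an equivariant function of $Z$ and independent \iid\ labels.
\end{lemma}
\begin{proof}
Assume that $\rho:=p_*(Z)>0$. Let $(T_v,U_v)_{v\in V}$ be independent uniform variables on $[0,1]$, independent of $Z$. Define
\[ \pi_v:=\P\big(Z_v=1\mid T,\ (Z_u)_{u:T_u<T_v}\big)\ge\rho,\qquad Y_v:=Z_v\,\1\{U_v\le\rho/\pi_v\}. \]
Conditional expectations commute with measure-preserving maps, so $(Z,Y)$ is invariant. Given $T$, the variables $(Y_u)_{T_u<T_v}$ are determined by $(Z_u,U_u)_{T_u<T_v}$. Given the latter as well, $Y_v=1$ with probability exactly $\rho$. Listing any finite set in the order given by $T$ shows that $Y\sim\nu_\rho$.
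\end{proof}

\subsection{Tails of finite clusters}

In this subsection, $G$ is a bounded-degree nonamenable graph and percolation is on sites. The two proofs adapt those given in~\cite{DERST} for bond percolation on transitive graphs. The second one originates in~\cite{Hut}.

\begin{lemma}\label{lem:touch}
Suppose that percolation is uniform at $p_0$. Let $p_1\in(p_0,1)$ and $\eps\in(0,1)$. There is $c>0$ such that the following holds for every finite $A\subset V$ and every integer $0\le t\le c|A|$. If $\omega\sim\nu_{p_1}$, then with probability at least $(1-\eps)^t$, at least $t$ vertices of $\partial A$ lie in infinite clusters of $\omega\setminus A$.
\end{lemma}
\begin{proof}
Write $\omega$ as a union of independent percolations $\omega^0\sim\nu_{p_0}$ and $\zeta,\xi^1,\dots,\xi^\Delta\sim\nu_\eta$, for a suitable $\eta>0$. Fix $\kappa\in(0,1]$ with $1-\eta\le(1-p_0)^\kappa$, and $\delta>0$ with $\sqrt\delta+\delta^{\kappa/2}\le\eps/2$. Choose $r$ so that every ball of radius $r$ meets an infinite cluster of $\omega^0$ with probability at least $1-\delta$. Let $b$ bound the size of balls of radius $r+1$, choose $\ell$ with $(1-\eta^b)^\ell\le\eps/2$, and set $c:=h/(b^2\ell+1)$.

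Let $L:=\partial A$. It suffices to connect $t$ vertices of $L$, off $A$, to the complement $K_0$ of an arbitrary finite set containing $A^+$. We regard $K_0$ as open. For the rest of the proof, balls and boundaries refer to the graph $H:=G\setminus A$, unless stated otherwise.

We grow a set $K\supset K_0$ of vertices known to be connected to $K_0$. Each stage either fails or adds a new vertex of $L$ to $K$, and we stop once $|K\cap L|\ge t$. It is enough to show that each stage fails with conditional probability at most $\eps$. The following will hold at the start of every stage:
\begin{itemize}
\item $\omega^0$ is unrevealed on the finite set $W:=H\setminus K^+$;
\item $\zeta$ is revealed only on a set $R$ with $|R|\le b\ell(t-1)$;
\item for $x\notin K$, the number of revealed variables $\xi^i_x$ is at most the number of neighbors of $x$ in $K$.
\end{itemize}

\emph{Good balls.} For a ball $B$, let $M(B)$ be the union of $B$ and the clusters of $\omega^0\cap W$ that meet $B^+$. Let $N(B):=\infty$ if $B$ meets $K^+$, and $N(B):=|\partial K\cap\partial M(B)|$ otherwise. Conditionally on the history, define
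\[ \alpha(B):=\P\big(M(B)\cap(L\setminus K)=\emptyset\big),\qquad\gamma(B):=\E\big[(1-p_0)^{N(B)}\big]. \]
Both are decreasing in $B$. We claim that $\alpha(B)\gamma(B)\le\delta$ when $B$ has radius $r$.

If $B$ meets $K^+\cup L$, then one of the factors vanishes. Otherwise $B\subset W$, and $B$ is also a ball of $G$. Extend $\omega^0\cap W$ to a fresh $p_0$-percolation on $G$. If $M(B)$ misses $L$ and $\partial K\cap\partial M(B)$ is closed, then $B$ meets no infinite cluster. Thus $\E[\1\{M(B)\cap L=\emptyset\}(1-p_0)^{N(B)}]\le\delta$, and Harris' inequality gives the claim.

Call a ball of radius $r+1$ \emph{good} if $\alpha$ and $\gamma$ are both at most $\sqrt\delta$. Let $v_0,\dots,v_k$ be a path in $H$ from $L\setminus K$ to $K$. Then $\alpha(B_r(v_0))=0=\gamma(B_r(v_k))$. If $i$ is the last index with $\alpha(B_r(v_i))\le\sqrt\delta$, then $B_{r+1}(v_i)$ is good, by the claim.

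There are $\ell$ disjoint good balls that avoid $R$. Indeed, suppose that fewer have been found. Let $Q$ consist of $K\cap L$ and the vertices within distance $r+1$ of $R$ or of these balls. Then $|Q|<(b^2\ell+1)t\le h|A|$, so $Q$ does not separate $A$ from $K_0$ in $G$. Hence some path in $H$ from $L\setminus K$ to $K$ avoids $Q$, and it yields a further good ball.

\emph{One stage.} Reveal $\zeta$ on the $\ell$ good balls. With probability at least $1-\eps/2$, one of them, say $B$, is contained in $\zeta$. Reveal $M(B)$. If $N(B)<\infty$, reveal one new variable $\xi^i_x$ for each $x\in\partial K\cap\partial M(B)$. One is available because $x$ has a neighbor outside $K$.

The stage succeeds if $M(B)$ meets $L\setminus K$, and either $N(B)=\infty$ or one of these variables equals 1. We then add to $K$ the set $M(B)$ and the vertices $x$ just found to be open. This preserves the three properties above. By Jensen's inequality, the probability of failure is at most
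\[ \eps/2+\alpha(B)+\E\big[(1-\eta)^{N(B)}\big]\le\eps/2+\sqrt\delta+\delta^{\kappa/2}\le\eps.\qedhere \]
\end{proof}

\begin{prop}\label{prop:tail}
If $p_\unif<p<1$, then there are $a>0$ and $M\in[1,\infty)$ such that
\begin{equation}\label{eq:tail}
\E\big[e^{2a|C_v|};\ |C_v|<\infty\big]\le M\qquad\text{for all }v\in V.
\end{equation}
\end{prop}
\begin{proof}
Fix $p_\unif<p_0<p_1<p$ and let $s:=(1-p)/(1-p_1)$. Write $\omega=\omega^1\cup\xi$, with independent $\omega^1\sim\nu_{p_1}$ and $\xi\sim\nu_{1-s}$. Take $c$ from Lemma~\ref{lem:touch}, with $\eps$ defined by $(1-\eps)^\Delta=\sqrt s$. Let $K$ be the union of the infinite clusters of $\omega^1$. For $n\ge1$, let $k:=\lfloor cn/\Delta\rfloor$ and
\[ \cE:=\{n\le|C_v|<\infty,\ |\partial C_v\cap\partial K|\ge k\}. \]
Given $C_v=C$, the configuration $\omega^1$ is still Bernoulli off $C^+$. Lemma~\ref{lem:touch}, with $A=C^+$ and $t=\Delta k$, gives $\P(\cE)\ge s^{k/2}\,\P(n\le|C_v|<\infty)$.

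Next let $C'$ be the cluster of $v$ in $\omega\setminus K^+$. It is determined by $\omega^1$ and the values of $\xi$ off $\partial K$. On $\cE$ we have $C'=C_v$, so $\xi$ vanishes on $\partial C'\cap\partial K$, a set of size at least $k$. Hence $\P(\cE)\le s^k$. Together these give $\P(n\le|C_v|<\infty)\le s^{k/2}$.
\end{proof}

\subsection{Infinite clusters under a weak tilt -- Proof of Theorem~\ref{thm:main}}

We continue with site percolation at $p\in(p_\unif,1)$. Uniform percolation and Harris' inequality give $\theta:=\inf_v\P(v\in\omega^\infty)>0$. For a finite set $B\subset V$, let $N(\omega):=|B\setminus\omega^\infty|$. Let $\P^B_\lambda$ be the probability measure with density proportional to $e^{\lambda N}$.

\begin{prop}\label{prop:floor}
There is $\lambda>0$ such that $\P^B_\lambda(v\in\omega^\infty)\ge\theta/2$ for all $v\in V$ and all finite $B$.
\end{prop}
\begin{proof}
Fix $B$. No constant below depends on it. Define
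\[ R_\lambda(D):=\frac{\E\, e^{\lambda N(\omega\setminus D)}}{\E\, e^{\lambda N(\omega)}},\qquad\Phi(\lambda):=\sup_D\frac{\log R_\lambda(D)}{|D|}, \]
where $D$ ranges over finite non-empty connected sets. Since $0\le N\le|B|$, the function $\Phi$ is $|B|$-Lipschitz, and $\Phi(0)=0$. We have $N(\omega)\le N(\omega\setminus D)$, and the latter is independent of $\omega_D$. Therefore
\begin{equation}\label{eq:local}
\P^B_\lambda(\cE)\le\P(\cE)\,e^{\Phi(\lambda)|D|}\qquad\text{whenever $\cE$ is determined by }\omega_D.
\end{equation}

Take $a$ and $M$ from~\eqref{eq:tail}, and set $\delta:=a/(\Delta+1)$. We show that for some constant $\kappa$,
\begin{equation}\label{eq:boot}
0\le\lambda\le a\quad\text{and}\quad\Phi(\lambda)\le\delta\qquad\Longrightarrow\qquad\Phi(\lambda)\le\kappa\lambda.
\end{equation}
Fix $D$. Let $F$ be the union of the finite clusters of $\omega\setminus D$ that meet $\partial D$. Then $N(\omega\setminus D)\le N(\omega)+|D|+|F|$, so
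\begin{equation}\label{eq:R}
R_\lambda(D)\le e^{\lambda|D|}\,\E^B_\lambda\, e^{\lambda|F|}.
\end{equation}
For a possible value $A$ of $F$, let $\cE_A$ be the event that $A$ is open and $\partial A\setminus D$ is closed. It contains $\{F=A\}$. It is determined by the connected set $D\cup A^+$, whose size is at most $|D|+(\Delta+1)|A|$. By~\eqref{eq:local},
\[ \P^B_\lambda(F=A)\le\P(\cE_A)\,e^{\delta|D|+a|A|}. \]
Fix $u\in D$. If $\cE_A$ occurs, $D$ is open and $\partial D\setminus A^+$ is closed, then $C_u=D\cup A$. These three events are independent, so
\[ \P(\cE_A)\le\big(p(1-p)^\Delta\big)^{-|D|}\,\P(C_u=D\cup A). \]
Summing over $A$ and using~\eqref{eq:tail},
\[ \E^B_\lambda\, e^{a|F|}\le e^{\kappa'|D|},\qquad\text{where}\quad e^{\kappa'}:=\frac{Me^\delta}{p(1-p)^\Delta}. \]
Jensen's inequality gives $\E^B_\lambda e^{\lambda|F|}\le e^{\lambda\kappa'|D|/a}$. With~\eqref{eq:R}, this proves~\eqref{eq:boot} with $\kappa:=1+\kappa'/a$.

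Choose $\lambda_0\in(0,a]$ with $\kappa\lambda_0<\delta$. By~\eqref{eq:boot}, the continuous function $\Phi$ never equals $\delta$ on $[0,\lambda_0]$. Since $\Phi(0)=0$, it follows that $\Phi(\lambda)\le\kappa\lambda$ throughout this interval. Apply~\eqref{eq:local} to the events $\{C_v=A\}$, with $D=\{v\}\cup A^+$, to get
\[ \P^B_\lambda(v\notin\omega^\infty)\le\E\big[e^{\kappa\lambda(1+(\Delta+1)|C_v|)};\ |C_v|<\infty\big]. \]
By~\eqref{eq:tail}, the right-hand side is at most $1-\theta+O(\lambda)$ as $\lambda\to0$, uniformly in $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every component of $G$ is infinite, so $|B_r(v)|>r$. If $\omega^\infty$ dominates $\nu_\rho$ with $\rho>0$, then $\P(\omega^\infty\cap B_r(v)=\emptyset)\le(1-\rho)^r$, and percolation is uniform. This proves the first item.

For the second item we may assume that $p<1$. Consider site percolation first. Let $X:=\omega^\infty$, take $\lambda$ from Proposition~\ref{prop:floor}, and set $q:=1-e^{-\lambda}$. Let $Z:=XY$, where $Y\sim\nu_q$ is independent of $\omega$. Let $A,B$ be disjoint finite sets not containing $v$. Given $Z_A\equiv1$ and $Z_B\equiv0$, the law of $X$ is $\P^B_\lambda(\,\cdot\mid X_A\equiv1)$.

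Now $\P^B_\lambda$ is the measure $\P_y$ of Section~\ref{sec:dom} with $y=q\1_B$. By Lemmas~\ref{lem:tilt} and~\ref{lem:bhk}, it makes $X$ associated. Hence
\[ \P(Z_v=1\mid Z_A\equiv1,\ Z_B\equiv0)\ge q\,\P^B_\lambda(X_v=1)\ge q\theta/2. \]
By martingale convergence, $p_*(Z)\ge q\theta/2$. Since $(X,Z)$ is invariant and $X\ge Z$, Lemma~\ref{lem:order} gives $p_\inv(X)\ge q\theta/2$.

Bond percolation on $G$ is site percolation on the line graph. The line graph has bounded degree, is nonamenable, and has the same threshold $p_\unif$. So the set of edges in infinite clusters invariantly dominates an \iid\ set of edges of some density $\rho>0$. Define $\rho'$ by $(1-\rho')^2=1-\rho$. Let each edge of the \iid\ set mark its two endpoints with independent Bernoulli($\rho'$) variables, conditioned on not both being zero. Unconditionally, all edge--endpoint pairs are then marked independently with probability $\rho'$. The marked vertices lie in $\omega^\infty$ and are independent, each with probability at least $\rho'$. Thinning them according to their degrees gives $p_\inv(\omega^\infty)\ge\rho'$.
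\end{proof}

\subsection{The cost of invariance -- Proof of Theorem~\ref{thm:gap}}

An invariant coupling must spread the \iid\ points along the infinite clusters. But a sparse \iid\ set occupies only a small fraction of any large connected set through a given vertex.

\begin{lemma}\label{lem:upper}
Let $G$ be a unimodular transitive graph. Let $X$ be an invariant subset of $V$ of density $\theta\in(0,1)$, all of whose connected components are infinite. Then $p_\inv(X)\le\eps\theta$, where $\eps:=\log(6\Delta)/\log(1/\theta)$.
\end{lemma}
\begin{proof}
Suppose that $(X,Y)$ is invariant, $Y\subset X$ and $Y\sim\nu_\rho$. Then $\rho\le\theta$.

We partition $X$ invariantly into large finite connected pieces. Start from singletons. In each round, every piece tosses a fair coin. A piece showing tails joins a uniformly chosen adjacent piece showing heads, if there is one. Pieces remain finite and connected. The piece $P_o$ of a vertex $o\in X$ always has an adjacent piece, so it grows with conditional probability at least $1/4$ in every round. Thus, for any $n$, after enough rounds we have $\P(o\in X,\ |P_o|<n)\le1/n$.

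Let each point of $Y$ spread a unit mass uniformly over its piece. The mass-transport principle gives
\[ \rho=\E\Big[\frac{|Y\cap P_o|}{|P_o|};\ o\in X\Big]\le\eps\theta+\frac1n+\sum_{m\ge n}(e\Delta)^m2^m\theta^{\eps m}. \]
Here the sum bounds the probability that some connected set $W\ni o$ with $|W|\ge n$ has $|Y\cap W|\ge\eps|W|$. Its terms equal $(e/3)^m$, so we may let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The bounds on $p_\inv(\omega^\infty)$ follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:upper}. Let $u$ be the probability that a given directed edge is not the first edge of an infinite open path. Then $1-\theta=u^d$.

Set $f(S):=-\log\P(\omega^\infty\cap S=\emptyset)$. For connected $S$,
\[ f(S)=|\partial_eS|\log(1/u)=\big((d-2)|S|+2\big)\log(1/u). \]
Enumerate the vertices so that each $V_i:=\{v_1,\dots,v_i\}$ is connected. By~\eqref{eq:lattice}, $f$ is submodular. So for every finite $S$,
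\[ f(S)=\sum_{v_i\in S}\big[f(S\cap V_i)-f(S\cap V_{i-1})\big]\ge\sum_{v_i\in S}\big[f(V_i)-f(V_{i-1})\big]\ge(d-2)|S|\log(1/u). \]
Large connected sets attain this bound asymptotically, and Theorem~\ref{thm:formula} gives $p(\omega^\infty)=1-u^{d-2}$. Finally, $\theta\to0$ as $p\downarrow p_c$.
\end{proof}

\section{Finitary codings}\label{sec:ffiid}

A process $Z$ is \textbf{decoupled by ones} if, for every finite $A$, the restrictions $Z_A$ and $Z_{A^c}$ are conditionally independent given $Z_{\partial A}\equiv1$. We use the following result.

\begin{thm}[{\cite[Theorem~4.1]{RS}}]\label{thm:RS}
On a connected quasi-transitive graph, an invariant $\{0,1\}$-valued process $Z$ that is decoupled by ones and has $p_*(Z)>1-\frac1{3\Delta-1}$ is a finitary factor of an \iid\ process.
\end{thm}

\subsection{Infinite clusters -- Proof of Theorem~\ref{thm:ffiid}}

Let $\xi$ be the set of closed vertices, and fix $k>\max\{1,\Delta/h\}$. We grow a set of open vertices, starting from $\cB_0:=\partial\xi$. Call a finite component $W$ of $\cB_n$ \textbf{active} if $|W|<k|W\cap\partial\xi|$. Obtain $\cB_{n+1}$ from $\cB_n$ by adding all open neighbors of its active components, and set
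\[ \cD(\xi):=\xi\cup\bigcup_n\cB_n. \]
The rule resembles the cluster growth in the union-find decoder~\cite{DN}. Call a finite connected set $D$ \textbf{dense} if $|D\cap\xi|\ge c|D|$, where $c:=1/(1+\Delta(\Delta+1)k)$.

\begin{lemma}\label{lem:growth}
The set $\cD(\xi)$ has the following properties.
\begin{enumerate}
\item[(i)] It contains every finite open cluster.
\item[(ii)] If each vertex lies in only finitely many dense sets, then all components of $\cD(\xi)$ are finite and dense.
\item[(iii)] Let $A$ be finite with $\xi\cap\partial A=\emptyset$. Then $\cD(\xi)$ misses $\partial A$ if and only if both $\cD(\xi\cap A)$ and $\cD(\xi\setminus A)$ do. In that case these two sets equal $\cD(\xi)\cap A$ and $\cD(\xi)\setminus A$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The growth inside a finite open cluster $C$ stabilizes. If it does not fill $C$, then no final component in $C$ is active. This gives the contradiction
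\[ |C|\ge k|C\cap\partial\xi|\ge k|\partial C|/\Delta\ge kh|C|/\Delta>|C|. \]

(ii) We show by induction that $\cB_n$ is a union of finite connected sets $W_i^*$, where $W_i\subset W_i^*\subset W_i^+$, the sets $W_i$ are disjoint, and
\[ |W_i^*|\le(\Delta+1)k\,|W_i\cap\partial\xi|. \]
For $n=0$, use singletons. Suppose that the statement holds for $n$, and let $S\subset\xi\cup\cB_n$ be finite and connected. Add to $S$ all the sets $W_i^*$ that meet it, together with their closed neighbors. The resulting subset of $\xi\cup\cB_n$ is dense, because each closed vertex has at most $\Delta$ neighbors.

Hence every component of $\xi\cup\cB_n$ is finite and dense. Moreover, each component $W$ of $\cB_n$ is a union of sets $W_i^*$, so $|W|\le(\Delta+1)k|W\cap\partial\xi|$. If $W$ is active, the same bound holds for $|W^+|$. Taking the components of $\cB_n$ as the new sets $W_i$ proves the statement for $n+1$. Finally, the components containing a given vertex increase with $n$ and are dense, so they stabilize.

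(iii) Write $\xi_1:=\xi\cap A$ and $\xi_2:=\xi\setminus A$. We have $\cB_0(\xi)=\cB_0(\xi_1)\cup\cB_0(\xi_2)$. Suppose that this identity holds at step $n$, and that the sets miss $\partial A$. Every point of $\cB_n(\xi_j)$ is joined to $\xi_j$ within $\xi_j\cup\cB_n(\xi_j)$. So $\cB_n(\xi_1)\subset A$, and $\cB_n(\xi_2)$ misses $A^+$.

The components, their activity and their open neighbors are then the same in the joint process as in the separate ones. So the identity holds at step $n+1$. It therefore holds up to and including the first step at which either side meets $\partial A$, or forever if there is no such step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ffiid}]
Fix $q\in(1-\frac1{3\Delta-1},1)$. Let $Y\sim\nu_q$ be independent of $\omega$, and let $Z:=Y\setminus\cD(\xi)$. For $p$ close to 1, the hypothesis of Lemma~\ref{lem:growth}(ii) holds almost surely, by a union bound over connected sets.

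Let $A$ be finite. By (iii), the event $\{Z_{\partial A}\equiv1\}$ is the intersection of an event determined by $\omega_A$ and an event determined by $(\omega,Y)_{A^c}$. On this event, $(\omega,Z)_A$ is a function of $(\omega,Y)_A$, and $(\omega,Z)_{A^c}$ is a function of $(\omega,Y)_{A^c}$. Hence
\begin{equation}\label{eq:decouple}
(\omega,Z)_A\text{ and }(\omega,Z)_{A^c}\text{ are conditionally independent given }Z_{\partial A}\equiv1.
\end{equation}

Next we bound $p_*(Z)$. Condition on $Z_F=z$, where $F$ is finite and $v\notin F$. Suppose that $D\ni v$ is a component of $\cD(\xi)$ and that $\xi\cap D=\zeta$. For fixed $(D,\zeta)$, opening $\zeta$ is an injective operation which multiplies probabilities by $(p/(1-p))^{|\zeta|}$. By (iii), it removes $D$ from $\cD(\xi)$ and changes nothing else in that set. It thus multiplies $\P(Z_F=z\mid\omega)$ by at least $(1-q)^{|D|}$. Summing over $(D,\zeta)$ and using (ii), we get for $p$ close to 1 that
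\[ \P\big(v\in\cD(\xi)\mid Z_F=z\big)\le\sum_{n\ge1}\Big(\frac{2e\Delta}{1-q}\Big)^n\Big(\frac{1-p}p\Big)^{cn}. \]
Therefore $p_*(Z)\to q$ as $p\to1$. By Theorem~\ref{thm:RS}, $Z$ is a finitary factor of an \iid\ process for $p$ close to 1.

The components of $V\setminus Z$ are finite, since this set is dominated by a subcritical Bernoulli percolation. On $Z$ we have $\omega\equiv1$. By~\eqref{eq:decouple}, given $Z$, the restrictions of $\omega$ to the components $A$ of $V\setminus Z$ are independent, with laws
\[ \P(\omega_A\in\cdot\mid Z_A\equiv0,\ Z_{\partial A}\equiv1). \]
These laws are equivariant in $A$. They can be sampled finitarily from additional \iid\ labels, using one label per vertex to order $A$ and a second label, at the least vertex, to draw the sample (see \cite[Section~4.5]{RS}). Thus $(\omega,Z)$ is a finitary factor of an \iid\ process.

By (i), $Z\subset\omega^\infty$. Conversely, every infinite open path meets $Z$. So $v\in\omega^\infty$ if and only if an open path joins $v$ to $Z$. This is decided by the finite component of $v$ in $V\setminus Z$ and its boundary.
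\end{proof}

\subsection{The plus state on a tree}

The representation used below is standard for the free state.

\begin{prop}\label{prop:tree}
On $\T_d$, $d\ge3$, the state $\mu^+_\beta$ is a finitary factor of an \iid\ process for every $\beta\ge0$.
\end{prop}
\begin{proof}
Let $\varphi(x):=\frac12\log\frac{\cosh(x+\beta)}{\cosh(x-\beta)}$, and let $x\ge0$ be the largest solution of $x=(d-1)\varphi(x)$. By \cite[Section~12.2]{Geo}, $\mu^+_\beta$ is the stationary tree-indexed Markov chain with $P(s,+)=\frac12(1+\tanh(x+\beta s))$. Put $\lambda:=P(+,+)-P(-,+)=\varphi'(x)$, and let $\pi$ be the stationary law. Then
\[ P(s,\cdot)=\lambda\delta_s+(1-\lambda)\pi. \]
So $\mu^+_\beta$ is obtained by giving independent spins of law $\pi$ to the clusters of bond percolation with parameter $\lambda$.

The function $\varphi$ is bounded and concave on $[0,\infty)$, and $\varphi(0)=0$. At the largest solution we therefore have $(d-1)\varphi'(x)\le1$. Hence all clusters are finite almost surely, and the construction is finitary.
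\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:formula} determines $p(\omega^\infty)$. For $p_\inv(\omega^\infty)$ we have found the threshold for positivity, but not the value.

\begin{question}
On a regular tree, is $p_\inv(\omega^\infty)$ of order $\theta/\log(1/\theta)$ as $p\downarrow p_c$?
\end{question}

The condition $\inf_v\P(v\in\omega^\infty)>0$ is formally weaker than uniform percolation.

\begin{question}
On a bounded-degree nonamenable graph, is $p_\unif$ also the threshold for this condition?
\end{question}

Theorem~\ref{thm:ffiid} has no geometric hypothesis beyond nonamenability, but it remains perturbative. We have not been able to extend it to the whole supercritical phase, nor to extend Proposition~\ref{prop:tree} beyond trees.

\begin{question}
On which nonamenable transitive graphs is $\omega^\infty$ a finitary factor of an \iid\ process for all $p>p_c$? Is $\mu^+_\beta$ such a factor for all $\beta>\beta_c$ on every nonamenable transitive graph?
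\end{question}

\end{document}
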